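# Straightening the Bose surface

Claude

*Autonomous unpublished manuscript*

*We prove that vortices destroy every curved Bose surface of non-zero spin-wave velocity in ring-exchange rotor models at integer filling, however strong the exchange. Only flat surfaces in commensurate positions can survive.*

**A Fermi surface can have almost any shape. Its bosonic cousin, when built from ring exchange, turns out to have no such freedom: it has to be straight.**

The electrons in a metal can be excited at vanishing cost along a whole curve in momentum space, and this curve can be bent by changing the band structure. Lattice bosons are normally less versatile: a superfluid is gapless at one momentum, and a Mott insulator at none. Paramekanti, Balents and Fisher [1] argued that ring exchange produces a third kind of ground state, gapless along the lines $k_x=0$ and $k_y=0$. Sachdev [2] set this Bose surface beside the circular Fermi surface of a metal, and Tay and Motrunich [3] later found numerical signs of it for hard-core bosons.

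Can a Bose surface also be round? Sala and colleagues [4] discovered exchange moves that conserve the Fourier components of the density along closed loops, and left their low-energy physics open. Sala, You, Hauschild and Motrunich [5] studied the one-dimensional version, in which the loop becomes two momenta $\pm k^*$. They predicted a Luttinger liquid at strong exchange, whether or not $k^*$ is commensurate with the lattice. Here we prove that, for rotors at integer filling, neither the loops nor the incommensurate liquid survive at any coupling.

Exchange moves are conveniently labelled by polynomials. An integer Laurent polynomial $P=\sum_s p_sx^s$ in $d$ variables acts on lattice functions by $(Pu)_r=\sum_s p_su_{r-s}$, and has symbol $P(k)=\sum_s p_se^{-ik\cdot s}$. Given finitely many such $P_a\ne0$ and couplings $U,K_a>0$, consider
$$
H=\frac U2\sum_r n_r^2-\sum_{a,r}K_a\cos\theta_{a,r},\qquad \theta_{a,r}=\sum_s p_{a,s}\,\phi_{r+s}, \tag{1}
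$$
on a torus of side $L$. The integer $n_r$, conjugate to the phase $\phi_r$, is the boson number measured from an integer filling. The exchange of ref. [1] is $(1-x)(1-y)$. The loop of ref. [4] comes from the last factor of $(1+x)(1+y)[(1-x+x^2)(1-y+y^2)-xy]$.

Expanding the cosines gives spin waves of energy $E_k=(U\sum_aK_a|P_a(k)|^2)^{1/2}$. To see whether they exist, we use the spectral measure of the density in the true ground state $\Psi$,
$$
S_k(dE)=L^{-d}\sum_\alpha\Big|\langle\alpha|\sum_re^{-ik\cdot r}n_r|\Psi\rangle\Big|^2\delta(E-E_\alpha)\,dE ,
$$
where $E_\alpha$ are the excitation energies. Its total mass is the structure factor $S(k)$. Spin-wave theory puts weight $E_k/2U$ at energy $E_k$, so a Bose surface appears as a cusp in $S(k)$.

Each candidate surface is the zero set $\Gamma=\{k:Q(k)=0\}$ of an irreducible, non-constant integer polynomial $Q$ dividing every $P_a$. We take $Q$ to be an ordinary polynomial not divisible by any variable. Call $Q$ *cyclotomic* if, up to a sign and a monomial, it is a cyclotomic polynomial evaluated at a Laurent monomial. Then $\Gamma$ consists of hyperplanes $v\cdot k=2\pi c$, with $v\in\mathbb Z^d$ and $c$ rational. Boyd and Smyth [6] proved that every other $Q$ has Mahler measure
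$$
\mathsf M=\exp\int_k\log|Q(k)|>1 ,
$$
where $\int_k$ is the average over the Brillouin zone.

**Theorem.** *Suppose that $Q$ is not cyclotomic. For every $d\ge1$, all $U,K_a>0$ and every $0<\delta<1$, there is a constant $C$ such that, for all $L$, all allowed $k$ and $0<E\le1$,*
$$
|\nabla Q(k)|^2\,S(k)\le C\big(|Q(k)|^2+L^{-1}\big),
$$
$$
|\nabla Q(k)|^2\,S_k\big((0,E]\big)\le C\big(|Q(k)|^2E^{1-\delta}+L^{-1}\big). \tag{2}
$$

So at distance $\kappa$ from a regular point of $\Gamma$, the structure factor is $O(\kappa^2)$ in the thermodynamic limit, as in a Mott insulator. The weight at energies of order $\kappa$ is $O(\kappa^{3-\delta})$, whereas a Bose liquid requires order $\kappa$. The chains of ref. [5] have $P=q-px+qx^2$ with $\cos k^*=p/2q$, and the theorem applies whenever $k^*$ is incommensurate.

In two dimensions we can also restrict the shape of the surface directly. Let $E_F(k)=\int E\,S_k(dE)/S(k)$ be the mean energy of a density fluctuation, which tends to zero on a Bose surface.

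**Corollary.** *Let $d=2$, and suppose that the greatest common divisor of the $P_a$ has no repeated non-constant factor. Remove from the Brillouin zone the lines belonging to its cyclotomic factors, and a suitable finite set of points. Every remaining point has a neighbourhood in which $E_F(k)\ge c>0$, for all $L$ and all allowed $k$ with $E_k^2\ge1/L$.*

The reason is arithmetic. The density can be written as $n=Qh$ with an integer height $h$. For every integer polynomial $m$, the field $mh$ is an integer too, so the dual action contains $\cos(2\pi mh)$, which creates a cluster of space-time vortices. Like the vortex operators of ref. [5], it has power-law correlations in time. The exponent is a weighted integral of $|m(k)|^2$ over $\Gamma$, and this can be made as small as we please. For example, $x+x^{-1}+y+y^{-1}-3$ vanishes on an oval where $|1-x|^2+|1-y|^2=1$. On that oval, $m=[(1-x)(1-y)]^p$ has $|m|\le2^{-p}$.

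Such clusters are very rare, but they are relevant. They pin $mh$ much as a weak periodic potential pins a strongly damped particle in the problem of Schmid and Bulgadaev [7], whose strong-potential limit was treated rigorously by Fröhlich and Zegarlinski [8]. Four lemmas turn this picture into a proof. The first supplies the clusters by an old method, the use of Minkowski's theorem to find small integer polynomials [9].

**Lemma 1.** *For every $\varepsilon>0$ there are $c,w_0>0$ and finitely many integer Laurent polynomials $m$ such that $\sum_m|m(k)|^2\ge c|\nabla Q(k)|^2$ for all $k$, and each $m$ satisfies*
$$
\int_k\frac{|m(k)|^2}{w^2+|Q(k)|^2}\le\frac\varepsilon w\qquad(0<w\le w_0). \tag{3}
$$

*Proof.* The integer polynomials of degree less than $N$ in each variable form a lattice $\mathbb Z^{N^d}$. The multiples of $Q$ form a sublattice of rank $p$, where $q=N^d-p=O(N^{d-1})$. By Gauss's lemma, this sublattice contains all the integer points of its real span $V$.

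Consider the Gram matrix of its basis $\{x^sQ\}$, and let $v$ run over an orthonormal eigenbasis. The eigenvalues are $\int_k|Q|^2|v(k)|^2$, and their logarithms are at least $\int_k|v(k)|^2\log|Q|^2$ by Jensen's inequality. Since $\sum_v|v(k)|^2=p$, the determinant is at least $\mathsf M^{2p}$.

The projection of $\mathbb Z^{N^d}$ on $V^\perp$ is therefore a lattice of rank $q$ and covolume at most $\mathsf M^{-p}$. By Minkowski's theorem, it contains a non-zero vector of length at most $\sqrt q\,\mathsf M^{-p/q}$. A preimage $m_0$ is not divisible by $Q$. As the elements of $V$ vanish on $\Gamma$,
$$
\sup_\Gamma|m_0|\le N^{d/2}\sqrt q\,\mathsf M^{-p/q}\longrightarrow0\qquad(N\to\infty).
$$
Given $0<\eta<1$, we thus obtain an integer Laurent polynomial $F$ with symbol $|m_0(k)|^2$ and $F\le\eta$ on $\Gamma$.

Let $\mu_w$ be the measure with density $w|\nabla Q|^2/(w^2+|Q|^2)$. The integral of $w|\partial_iQ|^2/(w^2+|Q|^2)$ over $k_i$ alone is bounded by a constant depending only on $Q$. Indeed, $\operatorname{Re}Q$ and $\operatorname{Im}Q$ are trigonometric polynomials in $k_i$, so each is either constant or takes every value a bounded number of times, and $\int w\,dy/(w^2+y^2)=\pi$. Hence $\mu_w$ has bounded mass. It concentrates on $\Gamma$ as $w\to0$, so $\limsup_{w\to0}\int F^2d\mu_w\le C\eta$.

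Let $Z$ be the set of zeros of $F$ on $\Gamma$. If $Q$ depends on $x_i$, the resultant of $Q$ and $m_0$ in $x_i$ is a non-zero polynomial, so the projection of $Z$ along $k_i$ has measure zero. (For $d=1$, $Z$ is empty.) By the bound on the $k_i$ integrals, $Z$ has an open neighbourhood $O$ on which $F\le1$ and for which $\mu_w(O)\le\eta$ for all $w$. On the compact set $\Gamma\setminus O$ we have $0<F<1$. For a large integer $l$, therefore, $\limsup_{w\to0}\int(1-F)^{2l}d\mu_w\le C\eta$.

Take $\eta$ small, and let $m$ run over $F\,x_i\,\partial Q/\partial x_i$ and $(1-F)^l\,x_i\,\partial Q/\partial x_i$ for $1\le i\le d$. These satisfy (3). The lower bound holds because $F$ and $1-F$ have no common zero. ∎

We use (3) in a local form. Let $\chi$ be a cutoff with slope at most $2w$, equal to $1$ for $|r|_\infty\le1/2w$ and to $0$ for $|r|_\infty\ge1/w$. Apply the Cauchy–Schwarz inequality in momentum space to $\chi u$, and note that $[Q,\chi]=O(w)$. For all small $w$ and every lattice function $u$, this gives
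$$
(mu)_0^2\le\frac{C\varepsilon}{w}\sum_{|r|_\infty\le2/w}\big(w^2u_r^2+(Qu)_r^2\big), \tag{4}
$$
where $C$ depends only on $Q$.

The second ingredient is a comparison principle due to Regev and Stephens-Davidowitz [10], which Aizenman and colleagues [11] have applied to height functions. A *Gaussian system* is a closed subgroup $G$ of a finite-dimensional real vector space, with a positive definite quadratic form $A$ on its span and the probability weight $e^{-A}$.

**Lemma 2.** *Let $X$ be a linear function.*

*(i) Adding a linear term to $A$ cannot lower the variance of $X$.*

*(ii) If a linear map $\Pi$ sends $G$ into $G'$, and $A'(\Pi x)\le A(x)$ on the span of $G$, then $\operatorname{Var}_G(X\circ\Pi)\le\operatorname{Var}_{G'}(X)$.*

*Proof.* For a lattice $G$, put $\rho(y)=\sum_{x\in G}e^{-A(x-y)}$. The main inequality of ref. [10] is
$$
\rho(y)^2\rho(y')^2\le\rho(0)^2\rho(y+y')\rho(y-y').
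$$
Expanding to second order in $y'$ shows that the Hessian of $\log\rho$ is smallest at $y=0$, which is (i). A general $G$ is the $A$-orthogonal sum of a lattice and a subspace, and the subspace contributes a fixed variance.

Conditioning on cosets and using (i), we see that enlarging the group cannot lower a variance. For (ii), take $0<\lambda<1$ and give $G\times G'$ the form $A(x)-\lambda A'(\Pi x)+\lambda A'(y)$. Compare this system with its subgroup $y=\Pi x$, and let $\lambda\to1$. ∎

Next we show that many weak periodic potentials can be traded for one stronger potential. Define
$$
V_s(\psi)=\sum_{q\in\mathbb Z}e^{-sq^2+2\pi iq\psi}=\sqrt{\pi/s}\,\sum_{z\in\mathbb Z}e^{-\pi^2(\psi-z)^2/s},\qquad \sigma(s)=\max(s-2,\,s/3).
$$

**Lemma 3.** *There is an integer $b\ge24$ with the following property. For every $s>0$ there are an integer $\beta\le b$ and a non-negative periodic function $\nu$ such that $V_{\sigma(s)}=\nu*V_s^{\beta}$.*

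*Proof.* The Fourier coefficients of $V_s^\beta$ are $a_l=\sum e^{-s|q|^2}$, summed over $q\in\mathbb Z^\beta$ with $\sum q_i=l$. We need
$$
\nu(\psi)=\sum_l e^{-\sigma(s)l^2}a_l^{-1}e^{2\pi il\psi}\ge0 .
$$
Choose $x\in\mathbb Z^\beta$ with sum $l$ and entries as equal as possible. Writing $q=x+q'$ and pairing $q'$ with $-q'$ gives
$$
a_0/a_l\le e^{s|x|^2}\le e^{s(|l|+l^2/\beta)}. \tag{5}
$$

For large $s$, take $\beta=24$. As $s\to\infty$, we have $a_0\to1$ and $a_1\sim24e^{-s}$. The terms $l=\pm1$ of $a_0\nu$ have total size tending to $2e^2/24<1$, and by (5) the sum over $|l|\ge2$ tends to zero. So $\nu>0$.

For small $s$, again take $\beta=24$. The second formula for $V_s$ gives
$$
a_l=c(s)\,e^{-sl^2/\beta}\sum_{z\in\mathbb Z^\beta/\mathbb Z\mathbf 1}e^{-\pi^2|z-\bar z\mathbf 1|^2/s}\,e^{-2\pi il\bar z},
$$
where $c(s)>0$ and $\bar z$ is the mean entry of $z$. Every non-zero class has $|z-\bar z\mathbf 1|^2\ge23/24$, so the sum is $1+O(e^{-23\pi^2/24s})$, uniformly in $l$. With $s'=s/3-s/24$, it follows that
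$$
c(s)\,\nu(\psi)=V_{s'}(\psi)+O(e^{-23\pi^2/24s})\,V_{s'}(0).
$$
This is positive, because $V_{s'}(\psi)\ge\frac12e^{-6\pi^2/7s}V_{s'}(0)$ and $6/7<23/24$.

A compact range of $s$ remains. As $\beta\to\infty$, $V_s^\beta$ concentrates on the integers, so $a_l/a_0\to1$ for each $l$, uniformly in this range. By (5) and dominated convergence, $a_0\nu\to V_{\sigma(s)}>0$ uniformly. Hence one large $\beta$ serves the whole range. ∎

The last lemma repeats this trade over many time scales. Divide $[0,2t]$ into intervals $B$ of length $t_0b^\ell$ at each level $\ell=0,\dots,\ell_1$, where $t_0\ge1$ and $T=t_0b^{\ell_1}$ divides $t$. Form a graph by joining each interval to its neighbours on the same level and to its parent. Give each interval a real variable $\psi_B$, and each interval of level $0$ an integer $z_B$. Consider the Gaussian system with form
$$
\Omega\,\mathcal D(\psi)+\sum_{B\text{ of level }0}\frac{\pi^2}{s}(\psi_B-z_B)^2,\qquad \mathcal D(\psi)=\sum_{\text{edges }BB'}(\psi_B-\psi_{B'})^2 . \tag{6}
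$$
We identify configurations that differ by a common shift of all the variables.

**Lemma 4.** *For every $M\ge2$ there are $\Omega>0$ and an integer $c_0$ such that the following holds for every $s>0$. Suppose that $\ell_0=\lceil s\rceil+c_0<\ell_1$, and put $R=t_0b^{\ell_0}$. Let $X$ be the mean of $\psi_B$ over the level-$\ell_0$ intervals in $[0,t]$, minus the corresponding mean in $[t,2t]$. Then*
$$
\operatorname{Var}X\le3R/t+2t\,(R/T)^M .
$$

*Proof.* Choose $\Lambda\ge2$ so that $\zeta=360e^{-\Lambda}\le b^{-M}/2$. Choose $s_0\le1$ so that $\pi^2/2s_0\ge3\Lambda(b+3)+1$, and put $\Omega=3\Lambda+\pi^2/s_0$.

Call a factor $V_s(\psi_B)$ a *tie* of width $s$ at $B$. Summing over the integers in (6) leaves one tie at each interval of level $0$. By Lemma 2(ii), ties can be widened or discarded without lowering $\operatorname{Var}X$. The same is true of three further moves.

- *Split* a tie of width $s$ into two of width $2s$. This is Lemma 2(ii) for the map $z\mapsto(z,z)$.
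- *Lift* a tie of width $s$ from $B$ to its parent $B'$, where its width becomes $s+s_0$, at the price of $\pi^2/s_0$ from the coupling on that edge. This is Lemma 2(ii), since
$$
\frac{(\psi_{B'}-z)^2}{s+s_0}\le\frac{(\psi_B-z)^2}{s}+\frac{(\psi_{B'}-\psi_B)^2}{s_0}.
$$
- *Merge* $b$ ties of width $s$ at one vertex into a single tie of width $\sigma(s)$. Discard all but $\beta$ of them. By Lemma 3, the new law of $\psi$ is a mixture of laws in which these $\beta$ ties are shifted, so Lemma 2(i) applies.

Lifting and merging, level by level, replaces $s$ by $\sigma(s+s_0)$. This decreases $s$ by at least $1$ while $s\ge3$, and then drives it geometrically to $s_0/2$. For a suitable $c_0$, we reach ties of width $s_0$ at level $\ell_0$. From there on, split each tie, keep one half and lift the other. Since $\sigma(3s_0)=s_0$, the process sustains itself.

We end with a tie of width $2s_0$ at every vertex of level at least $\ell_0$, and with coupling at least $3\Lambda$ on every edge. Drop the lower levels. Write $e_B=\psi_B-z_B$, where $z_B$ is now the integer of the tie at $B$. Degrees are at most $b+3$, so the form is at least $\Lambda\mathcal D(z)+\sum_Be_B^2$. By Lemma 2(ii), we may use this form instead. The $e_B$ are then independent and contribute $R/t$ to the variance.

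The integers are handled by a Peierls argument. The graph is planar, and its bounded faces are triangles and quadrilaterals. Call two edges adjacent if they share a bounded face, so that each has at most six neighbours. Decompose the gradient of $z$ into pieces $\gamma$ according to the connected components of its support.

Each piece has zero circulation around every face, and so is itself a gradient. It can be deleted or reversed without affecting the others. Deletion shows that $\gamma$ occurs with probability at most $e^{-\Lambda\|\gamma\|_2^2}$, and reversal shows that cross terms vanish. Thus
$$
\operatorname{Var}X(z)\le\sum_\gamma e^{-\Lambda\|\gamma\|_2^2}X(\gamma)^2 .
$$

Summation by parts shows that $|X(\gamma)|\le\|\gamma\|_1$, and that $X(\gamma)=0$ unless $\gamma$ contains one of the at most $2t/R$ horizontal edges of the bottom level. Suppose that it does, and that it has $p\le\ell_1-\ell_0$ edges. Then it does not reach the top level, so its height function can be recovered by summing downwards from the top. Each of its vertical edges lies above at most $b^p$ bottom vertices, which gives $|X(\gamma)|\le(R/t)\,b^p\|\gamma\|_1$.

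There are at most $36^p$ connected sets of $p$ edges through a given edge. On each, the sum of $e^{-\Lambda\|\gamma\|_2^2}\|\gamma\|_1^2$ is at most $(10e^{-\Lambda})^p$, because $\|\gamma\|_1^2\le4^{\|\gamma\|_1}$. Therefore
$$
\operatorname{Var}X(z)\le\frac{2t}R\Big[\frac{R^2}{t^2}\sum_{p\ge1}(b^2\zeta)^p+\sum_{p>\ell_1-\ell_0}\zeta^p\Big]\le\frac{2R}t+2t\,(R/T)^M .\qquad∎
$$

We can now return to the bosons.

**Proof of the theorem.** The ground state is a positive function of the phases, and so is the normalized limit of $e^{-\Theta H}|n=0\rangle$. Expanding in the $K_a$ gives a measure on histories over the imaginary times $[-\Theta,\Theta]$. Each exchange term has a counter $J_{a,r}(\tau)$, which starts at zero and jumps by $+1$ and by $-1$, each at rate $K_a/2$. The density is
$$
n=\sum_aP_aJ_a=Qh,\qquad h=\sum_a(P_a/Q)J_a ,
$$
and $h$ is integer-valued. Histories have weight $\exp(-\frac U2\int\sum_rn_r^2\,d\tau)$, and are conditioned on $n(\Theta)=0$.

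Put $\eta=\delta/2d$ and $M=3/\eta$, and take $\Omega$ from Lemma 4. We will choose $\varepsilon$ below, in terms of $\Omega$ and the Hamiltonian only. For one of the polynomials $m$ of Lemma 1, let
$$
X_r=\frac1t\int_0^t(mh)_r\,d\tau-\frac1t\int_t^{2t}(mh)_r\,d\tau .
$$
We claim that there is a $t_1$ such that, for $t_1\le t\le L$, $\Theta>2t$ and all real $f$,
$$
\operatorname{Var}\sum_rf_rX_r\le t^{-1+\delta}\sum_rf_r^2 . \tag{7}
$$

*Reduction to a Gaussian system.* Cut time into steps $\Delta\tau$, and give an increment $j\in\mathbb Z$ of a counter the weight $(K_a\Delta\tau/2)^{j^2}$. This is a Gaussian system, and its moments converge to those of the histories as $\Delta\tau\to0$. Drop the condition $n(\Theta)=0$, which enlarges the group. Then allow extra jumps of every size $j$ with $|j|\ge2$, at rates $(K_a/2)e^{1-j^2}$. When the extra jumps are fixed, they only add a linear term to the form. By Lemma 2, neither change lowers the variance in (7).

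In the limit $\Delta\tau\to0$, the new model can be described as follows. *Events* occur for each exchange term at the bare rate $eK_a/2$, and each carries a jump $j\in\mathbb Z$. Given the events, the jumps form a centred Gaussian system with
$$
A=\sum_{\text{events}}j^2+\frac U2\int\sum_rn_r^2\,d\tau .
$$
By Poisson summation, a shifted Gaussian sum never exceeds the centred one. Adding an event therefore multiplies the sum over jumps by at most $\sum_je^{-j^2}<2$. It follows that the factorial moments of the number $\mathcal N$ of events in any region are at most those of a Poisson process with twice the bare rate. In particular, for one site and a time interval of length $t'$, we have $\mathbb E\,2^{\mathcal N}\le e^{Ct'}$.

*Scales.* Let $T=t/\lfloor t^{1-\eta}\rfloor$, which is about $t^\eta$. Choose $\ell_1$ so that $t_0=Tb^{-\ell_1}$ lies between $(\log t)^{3/2}$ and $b(\log t)^{3/2}$. Let $A_r$ be the part of $A$ that belongs to times in $[0,2t]$ and sites within sup-distance $3T$ of $r$.

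Call $r$ *good* if each of these sites has at most $C_0t_0$ events in each interval of level $0$. For a suitable $C_0$, depending only on the $K_a$, the probability that $r$ is bad is at most $CT^dte^{-t_0}$. This is below $t^{-4}$ for large $t$.

*Good sites.* Fix the events and a good site $r$. The next estimates hold for arbitrary real values of the jumps. Let $h_i$ be the average of $h$ over the $i$th interval of level $0$, and let $\|\cdot\|$ be the $\ell^2$ norm over the sites within $2T$ of $r$. Each entry of $h_{i+1}-h_i$ is a sum of at most $Ct_0$ nearby jumps with bounded coefficients. The Cauchy–Schwarz inequality gives
$$
\sum_i\big(t_0^{-1}\|h_{i+1}-h_i\|^2+t_0\|Qh_i\|^2\big)\le CA_r , \tag{8}
$$
with $C$ independent of $m$.

Let $\psi_B$ be the average of $(mh)_r$ over $B$, and write $\psi_i=(mh_i)_r$ at level $0$. Each term $(\psi_B-\psi_{B'})^2$ of $\mathcal D$ is at most the mean of $(\psi_i-\psi_{i'})^2$ over $i$ in $B$ and $i'$ in $B'$. Summing over levels, and expanding in cosine modes in $i$ with frequencies $0\le\omega<\pi$, we find
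$$
\mathcal D(\psi)\le C\sum_{0<|i-i'|\le2b^{\ell_1}}\frac{(\psi_i-\psi_{i'})^2}{|i-i'|^2}\le C\sum_\omega\min(\omega,\,b^{\ell_1}\omega^2)\,\hat\psi_\omega^2 .
$$
Apply (4) to the mode $\hat h_\omega$ with $w=\max(\omega,b^{-\ell_1})/t_0$. This $w$ lies in $[1/T,\pi/t_0]$, so it is small enough when $t$ is large. The minimum above equals $\omega^2/(t_0w)$, and $\omega\le t_0w$. Together with (8), this yields
$$
\mathcal D(\psi)\le C\varepsilon\sum_\omega\big(t_0^{-1}\omega^2\|\hat h_\omega\|^2+t_0\|Q\hat h_\omega\|^2\big)\le C_1\varepsilon A_r .
$$
The constant $C_1$ does not depend on $m$, $\varepsilon$ or $t$. We now fix $\varepsilon=1/(2C_1\Omega)$, and allow later constants to depend on $m$.

We still need the integers $z_i$. At most $Ct_0$ events affect $(mh)_r$ during the $i$th interval, so there is a subinterval of length at least $c>0$ that contains none of them. Let $z_i$ be the constant value of $(mh)_r$ there. It is an integer whenever the jumps are integers.

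Let $u$ be the average of $h$ over this subinterval, minus $h_i$. If $A_{r,i}$ is the part of $A_r$ in the $i$th interval, then $\|u\|^2\le Ct_0A_{r,i}$ and $\|Qu\|^2\le CA_{r,i}$. Using (4) with $w=t_0^{-1/2}$ gives
$$
(z_i-\psi_i)^2=(mu)_r^2\le C\sqrt{t_0}\,A_{r,i}.
$$

Thus $A_r$ dominates the form (6) with $s=C\sqrt{t_0}=O((\log t)^{3/4})$. In Lemma 4 we then have $R=t^{o(1)}$ and $\ell_0<\ell_1$, and $X$ is exactly $X_r$. Since $M\eta=3$, the variance of $X$ in the system (6) is at most $v_r=t^{-1+o(1)}$.

*Bad sites.* In every case, $X_r$ is a combination, with bounded coefficients, of the jumps of the $\mathcal N_r$ events that occur during $[0,2t]$ within a fixed distance of $r$. So $X_r^2\le v_rA_r$ with $v_r=C\mathcal N_r$. At a bad site we compare $X_r$ with a single real Gaussian variable, whose variance is at most this $v_r$. Its contribution is small on average, because
$$
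\mathbb E[\mathcal N_r\mathbf 1_{\rm bad}]\le(\mathbb E\mathcal N_r^2)^{1/2}\,t^{-2}\le C/t .
$$

*Summing over sites.* Divide the torus into at most $CT^d$ classes, such that sites in the same class are more than $6T$ apart. Within a class, $\sum_rA_r\le A$. Lemma 2(ii) therefore compares the jumps with a product of independent systems, one for each site of the class. Given the events, the variance of $\sum f_rX_r$ over the class is at most $\sum f_r^2v_r$. Average over the events and add the classes by the Cauchy–Schwarz inequality. The result is at most $T^dt^{-1+o(1)}\sum f_r^2$, which proves (7).

*From (7) to the spectrum.* If $Q(k)=0$, then $S_k=0$, since $n=Qh$. Otherwise the Fourier component of $mh$ is $m(k)/Q(k)$ times that of $n$. Take $f_r=\cos k\cdot r$ and $f_r=\sin k\cdot r$ in (7), add the results, and let $\Theta\to\infty$. This gives
$$
|m(k)|^2\int\Phi(Et)\,S_k(dE)\le|Q(k)|^2\,t^{-1+\delta},\qquad \Phi(y)=\frac{2(2y-3+4e^{-y}-e^{-2y})}{y^2}.
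$$
The function $\Phi$ is positive for $y>0$, and so is bounded below on $[1,2]$. Summing over $m$ and over dyadic values of $t$, we obtain
$$
|\nabla Q|^2\,S_k([1/L,E])\le C|Q|^2E^{1-\delta}\qquad(E\le1/t_1).
$$

Two standard estimates cover the remaining energies:
$$
\int E\,S_k(dE)=\frac12\sum_aK_a|P_a(k)|^2\langle\cos\theta_{a,0}\rangle\le C|Q(k)|^2,\qquad \int\frac{S_k(dE)}E\le\frac1{2U}. \tag{9}
$$
The first is the $f$-sum rule. For the second, complete the square in $H-\sum_rf_rn_r$. The diamagnetic inequality shows that the ground-state energy falls by at most $\sum_rf_r^2/2U$, and second-order perturbation theory gives the bound.

By (9), the weight above $1/t_1$ is at most $C|Q|^2$, and the weight below $1/L$ is at most $1/(2UL)$. Both inequalities in (2) follow. ∎

**Proof of the corollary.** By Ginibre's inequality [12], $\langle\cos\theta_{a,0}\rangle$ is at least the positive value it takes when all other exchange terms are removed. The first moment in (9) is therefore at least $cE_k^2$. The Cauchy–Schwarz inequality and the second bound in (9) then give $E_F(k)\ge c'E_k$. This settles the neighbourhood of every point where $E_k\ne0$.

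Coprime polynomials in two variables have finitely many common zeros. So, with finitely many exceptions, a zero of $E_k$ lies on an irreducible common factor $Q$ with $\nabla Q\neq0$ there, and $E_k$ is comparable to $|Q(k)|$ nearby. If $Q$ is not cyclotomic, the theorem gives $S(k)\le C(E_k^2+1/L)$ in that neighbourhood. Dividing the first moment by $S(k)$ completes the proof. ∎

Several questions remain. The theorem removes the gapless density mode, but it does not establish a gap in the full spectrum. Nor does it give a useful estimate of $C$. The vortex clusters responsible are so rare at strong exchange that a curved surface, or the incommensurate liquid of ref. [5], may look convincing over very long distances. The comparison argument needs integer filling and positive $K_a$, and it does not cover Bose–Hubbard versions of these models. Whether a given straight, commensurate surface survives is a separate question, and nothing here conflicts with the proposal of Paramekanti and colleagues.

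There are also other routes to a Bose surface, which lie outside the class (1). Sur and Yang, and Lake, Senthil and Vishwanath [13], start from a ring of minima in the single-particle dispersion, while Han and Kivelson [14] construct specially tuned solvable models. A bosonic liquid with a round surface will have to come from mechanisms such as these, from other fillings, or from exchange that is frustrated.
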